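\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\widetilde V}
\DeclareMathOperator{\Res}{Res}

\title{The signature of holomorphic knots in the $9$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isolated critical point of a holomorphic germ $f:(\C^5,0)\to(\C,0)$ has a
$7$-dimensional link in $S^9$. When the link is a sphere, its Smale invariant
is a fixed multiple of the signature $\sigma$ of the Milnor fibre. We prove
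that $\sigma\geq(\mu-14\mu')/15+8p_g$, where $\mu$ and $\mu'$ are the Milnor
numbers of $f$ and of a generic hyperplane section, and $p_g$ is the geometric
genus. The inequality is asymptotically sharp. It shows that the
four-dimensional analogue of Durfee's signature conjecture, $\sigma>0$, holds
for all but at most finitely many topological types. It also shows that each
regular homotopy class and each concordance class contains only finitely many
algebraic $7$-knots. The main step is a bound for the first two Hodge numbers
of the Milnor fibre, obtained by lifting Frobenius modulo $p^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A holomorphic germ $(\C^2,0)\to(\C^3,0)$ which is an immersion off the origin
restricts to an immersion $S^3\looparrowright S^5$. Answering a question of
Mumford, N\'emethi and Pint\'er \cite{NP} showed that its Smale invariant
$\Omega$ is minus the number of cross caps of a generic perturbation. Thus
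complex geometry allows only one sign for $\Omega$, and $\Omega=0$ only for
nonsingular germs.

We study the same phenomenon for $S^7$ in $S^9$. Here parametrized germs give
nothing: a germ $(\C^4,0)\to(\C^5,0)$ which is an immersion off the origin is
an immersion, since a nonempty degeneracy locus has codimension at most two.
But now the link of an isolated hypersurface singularity can be a sphere
\cite{Br}. These links, the \emph{algebraic knots}, are the natural
holomorphic representatives.

So let $f:(\C^5,0)\to(\C,0)$ have an isolated critical point, with link
$K\subset S^9$ and Milnor fibre $M$. Let $(\mu_+,\mu_0,\mu_-)$ be the indices
of the intersection form on $H_4(M,\R)$. Then $\mu=\mu_++\mu_0+\mu_-$ is the
Milnor number and $\sigma=\mu_+-\mu_-$ is the signature. By Hughes and Melvin
\cite{HM}, the regular homotopy classes containing embeddings form the subgroup
$240\,\Z$ of ${\rm Imm}(S^7,S^9)\cong\Z$, and for a suitable choice of the
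generator
\begin{equation}\label{eq:HM}
\Omega(K)=240\cdot\sigma/224
\end{equation}
whenever $K$ is diffeomorphic to $S^7$. We fix this generator. We write
${\rm Emb}_{hol}(S^7,S^9)$ for the set of the integers \eqref{eq:HM}, together
with the value $0$ given by nonsingular germs.

\subsection{The sign of the signature}
The following questions make sense whether or not $K$ is a sphere.

\begin{question}\label{question}\

(a) Is $\sigma$ always positive? What is ${\rm Emb}_{hol}(S^7,S^9)$?

(b) Which analytic invariants of $f$ are controlled by $\sigma$?
\end{question}

For surfaces the expected sign is negative, and the analogue of (a) is
Durfee's weak conjecture \cite{Durfee}. Koll\'ar and N\'emethi \cite{KN} proved
it for hypersurfaces. In that dimension $\mu_0+\mu_+=2p_g$, so the problem is
to bound the geometric genus by the Milnor number. Durfee and K.~Saito
\cite{KSaito} also conjectured the sharp bound $n!\,p_g\leq\mu$ for germs in
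$n\geq3$ variables. Proofs of it have recently been announced, by Liu
\cite{Liu} for surfaces and by Du \cite{Du} in higher dimension.

For fourfolds no upper bound for $p_g$ decides the sign. The negative part of
the intersection form comes from the classes of types $(3,1)$ and $(1,3)$,
which $p_g$ does not see. Bounds for such Hodge numbers are the subject of the
higher Durfee--Saito conjectures of Eriksson and Freixas i Montplet \cite{EF}.

Let $\mu'$ be the Milnor number of a generic hyperplane section of $f$. Our
main result assumes no homogeneity or nondegeneracy.

\begin{thm}\label{th:main}
Let $f:(\C^5,0)\to(\C,0)$ have an isolated critical point.

(a) One has
\[
\sigma\ \geq\ \frac{\mu-14\mu'}{15}+8p_g+\mu_0 .
\]

(b) One has $\sigma\geq(\mu-14\mu^{4/5})/15$ and $\sigma\geq 8p_g-2937$.
In particular, $\sigma>0$ if $\mu>14^5$, or if $p_g\geq368$, or if the
multiplicity of $f$ is at least $11$.

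(c) One has $\sigma\geq16p_g-\mu'$.
\end{thm}

In both (a) and (c) the ratio of the two sides tends to $1$ for cones of large
degree (Example~\ref{ex:fermat}). The theorem does not settle
Question~\ref{question}(a) completely: it leaves the sign undecided for
finitely many topological types, see section~\ref{s:final}.

\subsection{The set ${\rm Emb}_{hol}(S^7,S^9)$}
By Theorem~\ref{th:main}(b) the signature bounds the Milnor number. This has
the following topological consequences.

\begin{thm}\label{th:knots}\

(a) For each integer $s$, the isolated hypersurface singularities in $\C^5$
with $\sigma\leq s$ have finitely many embedded topological types. In
particular, a regular homotopy class or a concordance class contains only
finitely many algebraic knots $S^7\subset S^9$.

(b) $240\,\Z_{\geq0}\subset{\rm Emb}_{hol}(S^7,S^9)\subset240\,\Z_{\geq-13}$.
\end{thm}

\subsection{The first two Hodge numbers}
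Both theorems follow from an inequality which holds in every dimension. The
exponents (spectral numbers) of a germ in $n$ variables are $\mu$ rational
numbers in $(0,n)$. Let $s_0$ be the number of exponents in $(0,1)$, and $s_1$
the number in $[1,2)$.

\begin{thm}\label{th:hodge}
Let $n\geq2$. Assume that $f:(\C^n,0)\to(\C,0)$ and $f|_{x_n=0}$ have isolated
critical points, with Milnor numbers $\mu$ and $\mu'$. Then
\[
2s_0+s_1\ \leq\ \frac{2^n-n+1}{n!}\,(\mu+\mu')
\qquad\mbox{and}\qquad s_0\ \leq\ \frac{\mu+\mu'}{n!}.
\]
\end{thm}

The first inequality is the essential one. For $n=5$ its constant is $7/30$,
and the signature is positive for large $\mu$ because $7/30<1/4$. The second
inequality is a by-product. It is weaker than the announced Durfee--Saito
bound, and we need it only for Theorem~\ref{th:main}(c).

The proof has three steps. In section~\ref{s:prel} we bound $2s_0+s_1$ by
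colengths of the first two terms $F_0\subset F_1$ of the Hodge filtration of
$\cO[1/f]$. In section~\ref{s:frob} we show that, modulo $p^2$, the Frobenius
pull-back of $F_0+pF_1$ contains $F_0$ and is closed under differentiation. In
section~\ref{s:count} we count the derivatives which this forces it to contain.

Several of the tools are classical. The comparison of two liftings of
Frobenius is that of Deligne and Illusie \cite{DI}. The action of Dwork's
operator on forms with poles along a hypersurface is treated, for instance, in
\cite{BV}. Slices of a cube are used to estimate Hilbert--Kunz multiplicities
in \cite{WY}. For a different use of the Cartier operator in the Hodge theory
of hypersurface singularities see \cite{MW}.

\section{Basic definitions and preliminary properties}\label{s:prel}

\subsection{Milnor numbers}
Let $f$ be as in Theorem~\ref{th:hodge}. We write $\cO=\cO_{\C^n,0}$,
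$\partial_i=\partial/\partial x_i$, $f_i=\partial_if$ and
\[
\q=(f_1,\dots,f_{n-1}).
\]
By Teissier \cite[II.1.2]{Te1},
\begin{equation}\label{eq:e}
e:=\dim\cO/\big((f)+\q\big)=\mu+\mu'.
\end{equation}
The Milnor numbers $\mu^{(i)}$ of the generic $i$-dimensional sections form a
logarithmically convex sequence with $\mu^{(0)}=1$ \cite{Te2}. Hence for a
generic hyperplane
\begin{equation}\label{eq:mink}
\mu'\leq\mu^{(n-1)/n}.
\end{equation}

\subsection{Exponents and the intersection form}
The exponents $\alpha$ are symmetric about $n/2$, and the numbers
$\exp(-2\pi i\alpha)$ are the eigenvalues of the monodromy \cite{St}. The
geometric genus is the number of exponents in $(0,1]$ \cite{Sa1}.

Let $n=5$. Then $H_4(M,\R)$ is the orthogonal sum of the generalized
eigenspace $H_{=1}$ of the monodromy for the eigenvalue $1$ and its invariant
complement $H_{\neq1}$. By Steenbrink's formula \cite[4.11]{St}, the form on
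$H_{\neq1}$ is nondegenerate, and its negative index is the number of exponents
in $(1,2)\cup(3,4)$.

\begin{lem}\label{lem:index}
If $n=5$, then
\[
\mu_0+\mu_-\leq2s_1+5\mu'\qquad\mbox{and}\qquad p_g\leq s_0+5\mu'.
\]
\end{lem}

\begin{proof}
By the facts just recalled, $\mu_0+\mu_-\leq2s_1+\dim H_{=1}$ and
$p_g\leq s_0+\dim H_{=1}$. The invariant cycles form the radical of the
intersection form, so the monodromy has $\mu_0$ Jordan blocks on $H_{=1}$. By
the monodromy theorem they have size at most $5$. It remains to see that
$\mu_0\leq\mu'$.

The function $x_5$ defines an open book on $K$. Its page $M'$ is the Milnor
fibre of $f|_{x_5=0}$, and has handles of index at most $3$. Hence the
$7$-manifold $K$ is obtained from $M'\times[0,1]$ by attaching handles of index
at least $4$. Therefore $\mu_0=b_3(K)\leq b_3(M')=\mu'$.
\end{proof}

The size of the error terms $5\mu'$ is irrelevant, since they will be removed
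in \ref{ss:cover}.

\subsection{Hodge ideals}\label{ss:hodgeideals}
The first two terms of the Hodge filtration of $\cO[1/f]$ have the form
$F_0=I_0f^{-1}$ and $F_1=I_1f^{-2}$, where $I_0,I_1\subset\cO$ are the Hodge
ideals of Musta\c t\u a and Popa \cite{MP}. Their description by a resolution
is recalled in \ref{ss:res}. Put
\[
\lambda_0=\dim\cO/I_0,\qquad \lambda_1=\dim\cO/\big(I_1+(f)+\q\big).
\]

We use three known properties of M.~Saito's microlocal $V$-filtration
$(\V^\alpha)_{\alpha\in\mathbb Q}$. It is a decreasing filtration of $\cO$ by
ideals, with $\V^\alpha=\cO$ for $\alpha\leq0$.
\begin{enumerate}
\item[(V1)] $I_0=\V^1$ and $I_1+(f)=\V^2+(f)$. See \cite[Theorem 1]{Sa2} and
the introduction of \cite{JKSY}.
\item[(V2)] Each of $f,f_1,\dots,f_n$ multiplies $\V^\alpha$ into
$\V^{\alpha+1}$. This is immediate from the definition \cite[1.3]{JKSY}.
\item[(V3)] Filter the Koszul complex of $f_1,\dots,f_n$ by $\V$, with the
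index shifted by one at each step. This complex is strict, and the jumps of the
induced filtration on $\cO/(f_1,\dots,f_n)$ are the exponents. See
\cite[Proposition 1.4 and its proof]{JKSY}.
\end{enumerate}

\begin{lem}\label{lem:lambda}
$\lambda_0=s_0$ and $\lambda_1\geq s_0+s_1$.
\end{lem}

\begin{proof}
Let $J=(f_1,\dots,f_n)$. Since $J\subset\V^1$, we have
$\lambda_0=\dim\cO/\V^1=s_0$. As $\V^0=\cO$, strictness gives an exact sequence
\[
0\to(\cO/\V^1)^n\to\cO/\V^2\to\cO/(\V^2+J)\to0 .
\]
Hence $\dim\cO/\V^2=ns_0+(s_0+s_1)$. The ideal $(f)+\q$ has $n$ generators, so
by (V2) its image in $\cO/\V^2$ has dimension at most $ns_0$. Now use (V1).
\end{proof}

\section{The Hodge filtration modulo $p^2$}\label{s:frob}

\subsection{A resolution}\label{ss:res}
By finite determinacy we may assume that $f$ is a polynomial. Let
$U={\rm Spec}\,R$ be a principal open neighbourhood of $0$ in $\mathbb A^n$ on
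which $f,f_1,\dots,f_{n-1}$ have no other common zero, and let
$X=\{f=0\}\subset U$. Take a log resolution $Y\to U$ of $X$ which is an
isomorphism over $U\setminus X$. Let $D\subset Y$ be the reduced preimage of
$X$.

On $Y\setminus D=U\setminus X$ we identify a function $u$ with the form
$u\,dx_1\wedge\dots\wedge dx_n$. In this way the $\partial_i$ act on top forms.
Consider the complex, in degrees $-1$ and $0$,
\[
\mathcal K:\quad\Omega_Y^{n-1}(\log D)\xrightarrow{\ \nabla\ }\omega_Y(D)^{n+1},
\qquad\nabla\eta=(d\eta,\,dx_1\wedge\eta,\dots,dx_n\wedge\eta),
\]
and the map
\[
\varepsilon:\omega_Y(D)^{n+1}\to\omega_Y(*D),\qquad
\varepsilon(\omega_0,\omega_1,\dots,\omega_n)=\omega_0-\sum_{i=1}^n\partial_i\omega_i .
\]
Then $\varepsilon\nabla=0$. Both maps are $R$-linear if $g\in R$ acts on
$\omega_Y(D)^{n+1}$ by
\[
g\cdot(\omega_0,\dots,\omega_n)=
\Big(g\omega_0+\sum_i(\partial_ig)\omega_i,\ g\omega_1,\dots,g\omega_n\Big).
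\]
In these terms the birational description of the Hodge filtration in \cite{MP}
reads
\begin{equation}\label{eq:F}
F_0=H^0(Y,\omega_Y(D)),\qquad F_1=\varepsilon\big(\mathbb H^0(Y,\mathcal K)\big).
\end{equation}
Since $df/f$ is a logarithmic form, it follows at once that
\begin{equation}\label{eq:incl}
R\subset F_0,\qquad f_i/f\in F_0,\qquad F_0\subset F_1,\qquad\partial_iF_0\subset F_1 .
\end{equation}
We fix a finite cover of $Y$ by affine open sets $Y_a$, each with \'etale
coordinates $y_1,\dots,y_n$ in which $D\cap Y_a$ is a union of coordinate
hyperplanes.

\subsection{Reduction}\label{ss:red}
All these data are defined over a finitely generated subring $A\subset\C$,
with $Y$ smooth over $A$ and $D$ a relative normal crossing divisor. The
\v Cech complexes of $\mathcal K$ and of $\omega_Y(D)$ are then bounded
complexes of flat $A$-modules. Their cohomology groups are finitely generated
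$R$-modules, since $Y\to U$ is proper and the terms of $\mathcal K$ are
extensions of coherent sheaves.

By generic freeness, after localizing $A$ we may assume that these cohomology
groups are free over $A$. Then they commute with every base change. We may also
assume that $R/(f)$, $R/I_0$, $R/I_1$, $R/(I_1+(f)+\q)$ and $R/((f)+\q)$ are
free over $A$.

For infinitely many primes $p$ there is a ring homomorphism $A\to\Z_p$
\cite{Ca}. We fix one, \emph{change the base to $\Z/p^2$, and keep the same
notation until the end of section~\ref{s:count}}. Then \eqref{eq:F} and
\eqref{eq:incl} still hold, the first identity of \eqref{eq:F} also holds
modulo $p$, and moreover:
\begin{enumerate}
\item[(R1)] $f$ is not a zero divisor in $R/pR$, and $R[1/f]/F_0$ and
$R[1/f]/F_1$ are flat over $\Z/p^2$. In particular $F_j\cap pR[1/f]=pF_j$ for
$j=0,1$.
\item[(R2)] $R/I_0$, $R/(I_1+(f)+\q)$ and $R/((f)+\q)$ are free over $\Z/p^2$,
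of ranks $\lambda_0$, $\lambda_1$ and $e$.
\end{enumerate}

\subsection{Traces of liftings of Frobenius}
Let $S$ be a smooth $\Z/p^2$-algebra of relative dimension $n$, and let
$\varphi:S\to S$ lift the Frobenius map of $S/pS$. Then $\varphi$ is finite and
flat, so it has a trace $\psi:\omega_S\to\omega_S$ \cite[Chapter III]{Ha}. The
trace commutes with localization, and modulo $p$ it is the Cartier operator
$C$.

If $y_1,\dots,y_n$ are \'etale coordinates, there is a unique lifting with
$\varphi(y_i)=y_i^p$. For this lifting $S=\bigoplus_\nu y^\nu\varphi(S)$, where
$\nu\in\{0,\dots,p-1\}^n$, and
\begin{equation}\label{eq:psi}
\psi\big(y^\nu\varphi(g)\,dy\big)=
\begin{cases}g\,dy&\mbox{if }\nu=(p-1,\dots,p-1),\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular $\psi$ preserves the forms with at most simple poles along a
union of coordinate hyperplanes.

\begin{lem}\label{lem:compare}
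Let $x_1,\dots,x_n$ be \'etale coordinates of $S$. Let $\varphi,\varphi'$ be two
liftings of Frobenius, with traces $\psi,\psi'$, and write
$\varphi(x_i)-\varphi'(x_i)=p\,\delta_i$ with $\delta_i\in S/pS$. Then
\[
\psi(\omega)=\psi'(\omega)-p\sum_i\partial_i\,C(\delta_i\omega)
\qquad(\omega\in\omega_S).
\]
\end{lem}

\begin{proof}
The map $(\varphi-\varphi')/p$ is a derivation along Frobenius. Hence
\begin{equation}\label{eq:der}
\varphi(g)-\varphi'(g)=p\sum_i\delta_i\,(\partial_ig)^p
\end{equation}
for all $g$ in $S$ and in its localizations.

Let $\m$ be a maximal ideal of $S$. A class $\xi\in H^n_\m(S)$ is represented
by a fraction, so \eqref{eq:der} applies to it. The residue
$\Res:H^n_\m(\omega_S)\to\Z/p^2$ kills exact forms, and the trace is adjoint to
the lifting: $\Res(\xi\,\psi(\omega))=\Res(\varphi(\xi)\,\omega)$. Therefore
\begin{align*}
\Res\big(\xi\,(\psi-\psi')(\omega)\big)
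&=p\sum_i\Res\big((\partial_i\xi)^p\delta_i\omega\big)\\
&=p\sum_i\Res\big(\partial_i\xi\cdot C(\delta_i\omega)\big)
=-p\sum_i\Res\big(\xi\cdot\partial_iC(\delta_i\omega)\big).
\end{align*}
By local duality these residues, for all $\m$ and $\xi$, determine a form.
\end{proof}

\subsection{The trace and the Hodge filtration}
From now on $\varphi$ is the lifting with $\varphi(x_i)=x_i^p$ on $R$ and its
localizations, and $\psi$ is its trace. In general $\varphi$ does not extend to
$Y$, and $\psi$ does not preserve $F_0$. The next statement measures the
failure.

\begin{prop}\label{prop:trace}
$\psi(F_0)\subset F_0+pF_1$.
\end{prop}

\begin{proof}
Let $\omega\in F_0=H^0(Y,\omega_Y(D))$. On $Y_a$ let $\varphi_a$ be the lifting
$y_i\mapsto y_i^p$, with trace $\psi_a$. Write
$x_i^p-\varphi_a(x_i)=p\,\delta_{a,i}$, where $\delta_{a,i}$ is a regular
function on $Y_a$ modulo $p$. Put
\[
t_a=\big(\psi_a(\omega),\ pC(\delta_{a,1}\omega),\dots,pC(\delta_{a,n}\omega)\big).
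\]
By \eqref{eq:psi} this is a section of $\omega_Y(D)^{n+1}$ over $Y_a$.
Lemma~\ref{lem:compare}, applied on $Y_a\setminus D$, gives
\begin{equation}\label{eq:local}
\varepsilon(t_a)=\psi(\omega).
\end{equation}

We complete $(t_a)$ to a \v Cech cocycle of $\mathcal K$. On $Y_a\cap Y_b$
write $\varphi_a(g)-\varphi_b(g)=p\,\theta_{ab}(dg)$. Here $\theta_{ab}$ is
defined modulo $p$, and $\theta_{ab}(g\beta)=g^p\theta_{ab}(\beta)$ for every
$1$-form $\beta$. If $y$ is a local equation of a component of $D$, then
$\varphi_a(y)$ and $\varphi_b(y)$ both lie in $y^p(1+p\,\cO_Y)$. Thus
$\theta_{ab}(dy/y)$ is regular, and $\theta_{ab}$ is defined on
$\Omega^1_Y(\log D)$.

The map $\beta\mapsto C(\theta_{ab}(\beta)\,\omega)$ from $\Omega^1_Y(\log D)$
to $\omega_Y(D)$, taken modulo $p$, is $\cO_Y$-linear. So there is a unique
section $\eta_{ab}$ of $\Omega_Y^{n-1}(\log D)$ modulo $p$ with
\[
\beta\wedge\eta_{ab}=C\big(\theta_{ab}(\beta)\,\omega\big)\qquad\mbox{for all }\beta .
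\]
Since $(\theta_{ab})$ is a cocycle, so is $(\eta_{ab})$. As
$\theta_{ab}(dx_i)=\delta_{b,i}-\delta_{a,i}$, the section
$t_b-t_a-\nabla(p\,\eta_{ab})$ has the form $(\omega_0,0,\dots,0)$. It is killed
by $\varepsilon$, by \eqref{eq:local}. Hence $\omega_0=0$.

Thus $(t_a,\,p\,\eta_{ab})$ defines a class in $\mathbb H^0(Y,\mathcal K)$, and
\eqref{eq:F} and \eqref{eq:local} give $\psi(\omega)\in F_1$. Modulo $p$ we have
$\psi(\omega)=C(\omega)$, which is a section of $\omega_Y(D)$. So
$\psi(\omega)-u\in pR[1/f]$ for some $u\in F_0$. This difference lies in $F_1$,
hence in $pF_1$ by (R1).
\end{proof}

For an $R$-submodule $L\subset R[1/f]$ put
\begin{equation}\label{eq:pull}
L^\varphi:=R\cdot\varphi(L)=\bigoplus_{\nu\in\{0,\dots,p-1\}^n}x^\nu\varphi(L).
\end{equation}

\begin{prop}\label{prop:derivatives}
The module $(F_0+pF_1)^\varphi$ contains the elements of $F_0$ and their partial
derivatives of all orders.
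\end{prop}

\begin{proof}
Write $N=F_0+pF_1$. By \eqref{eq:psi} every $u\in R[1/f]$ satisfies
\[
u=\sum_\nu x^\nu\,\varphi\big(\psi(x^{(p-1,\dots,p-1)-\nu}u)\big).
\]
So Proposition~\ref{prop:trace} gives $F_0\subset N^\varphi$. For $u\in N$ we
have $\partial_i\varphi(u)=x_i^{p-1}\varphi(p\,\partial_iu)$, and
$p\,\partial_iu\in p\,\partial_iF_0\subset N$ by \eqref{eq:incl}. Hence
$N^\varphi$ is stable under every $\partial_i$.
\end{proof}

\section{The proof of Theorem~\ref{th:hodge}}\label{s:count}

\subsection{Two modules}
Write $\ell$ for the length of a finite $\Z/p^2$-module. Consider the
submodules $L\subset P$ of $R[1/f]$ given by
\[
P=f^{-1}R+pf^{-2}R,\qquad L=F_0+pF_1+pf^{-1}R+pf^{-2}\q .
\]
By (R1), both $pf^{-2}R$ and $P/pf^{-2}R$ are isomorphic to $R/pR$, with
generators $pf^{-2}$ and $f^{-1}$. The image of $L$ in the second module
corresponds to the ideal $I_0$. Since $F_0\cap pf^{-2}R=pF_0$, the intersection
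of $L$ with the first corresponds to $I_1+(f)+\q$. So
$\ell(P/L)=\lambda_0+\lambda_1$ by (R2), and \eqref{eq:pull} gives
\begin{equation}\label{eq:exact}
\ell(P^\varphi/L^\varphi)=p^n(\lambda_0+\lambda_1),\qquad
\ell\big(P^\varphi/(L^\varphi+pf^{-2p}R)\big)=p^n\lambda_0 .
\end{equation}

Since $\varphi(f)\equiv f^p$ modulo $p$, we have
$\varphi(f)^{-1}\in f^{-p}+pf^{-2p}R$. Hence
\begin{equation}\label{eq:Pphi}
P^\varphi=f^{-p}R+pf^{-2p}R .
\end{equation}
By its definition, Proposition~\ref{prop:derivatives} and \eqref{eq:incl}, the
module $L^\varphi$ contains
\begin{equation}\label{eq:Lphi}
1,\qquad pf^{-p},\qquad p\,f_i^{\,p}f^{-2p},\qquad\partial^\kappa(f_i/f)
\end{equation}
for all $i<n$ and all multi-indices $\kappa$.

\subsection{The filtration by pole order}
Put $G_{-1}=R$ and $G_j=G_{j-1}+j!\,f^{-j-1}R$ for $j\geq0$. The factorial $j!$
is a unit for $j<p$, and it is $p$ times a unit for $p\leq j<2p$. So
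\eqref{eq:Pphi} says that $G_{2p-1}=P^\varphi$. We have
$\partial_iG_{j-1}\subset G_j$, and induction on $j$ gives
\begin{equation}\label{eq:symbol}
\partial^\kappa(h/f)\equiv(-1)^j\,j!\,h\,f_1^{\kappa_1}\cdots f_n^{\kappa_n}\,f^{-j-1}
\pmod{G_{j-1}}
\end{equation}
for $h\in R$ and $|\kappa|=j$.

\begin{lem}\label{lem:graded}
For $0\leq j<2p$ the module $Q_j=(G_j+L^\varphi)/(G_{j-1}+L^\varphi)$ satisfies
\[
\ell(Q_j)\ \leq\ e\cdot\#\big\{\kappa\in\{0,\dots,p-1\}^{n-1}:\ |\kappa|\leq j\big\}.
\]
\end{lem}

\begin{proof}
The $R$-module $Q_j$ is generated by $j!\,f^{-j-1}$. We list some elements of
its annihilator, using \eqref{eq:Lphi}.
\begin{itemize}
\item It contains $f$, since $j!\,f^{-j}\in G_{j-1}$.
\item It contains $p$. For $j<p$ this holds because $pf^{-p}\in L^\varphi$, and
for $j\geq p$ because $p\cdot j!=0$.
\item It contains $\q^{j+1}$, by \eqref{eq:symbol} with $h=f_i$, $i<n$.
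\item It contains $f_i^{\,p}$ for $i<n$. For $j<p$ this element lies in
$\q^{j+1}$. For $j\geq p$ use $p\,f_i^{\,p}f^{-2p}\in L^\varphi$.
\end{itemize}
Hence the $\q$-adic graded module of $Q_j$ is generated over
$R/((p,f)+\q)$ by the monomials $f_1^{\kappa_1}\cdots f_{n-1}^{\kappa_{n-1}}$
with all $\kappa_i<p$ and $|\kappa|\leq j$. This ring has length $e$ by (R2).
\end{proof}

\subsection{The count}
We add the inequalities of Lemma~\ref{lem:graded} for $0\leq j<2p$. Setting
$\kappa_n=j-|\kappa|$, we have to count the vectors
$(\kappa_1,\dots,\kappa_n)\in\Z_{\geq0}^n$ with sum less than $2p$ and with
$\kappa_i<p$ for $i<n$. At most one entry of a vector with sum less than $2p$
can be $\geq p$. So \eqref{eq:exact} gives
\[
p^n(\lambda_0+\lambda_1)\ \leq\
e\left[\binom{2p-1+n}{n}-(n-1)\binom{p-1+n}{n}\right].
\]
In the second quotient of \eqref{eq:exact} only the indices $j<p$ contribute,
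so
\[
p^n\lambda_0\ \leq\ e\binom{p-1+n}{n}.
\]
These inequalities hold for infinitely many $p$. Dividing by $p^n$ and letting
$p\to\infty$ we obtain
\[
\lambda_0+\lambda_1\leq\frac{2^n-n+1}{n!}\,e,\qquad\lambda_0\leq\frac e{n!}.
\]
Theorem~\ref{th:hodge} now follows from Lemma~\ref{lem:lambda} and
\eqref{eq:e}. \qed

\section{The proof of Theorems~\ref{th:main} and \ref{th:knots}}

\subsection{Cyclic covers}\label{ss:cover}
We return to complex coefficients and to $n=5$. Choose coordinates in which the
hyperplane $x_5=0$ is generic.

\begin{prop}\label{prop:index}
One has
\[
\mu_0+\mu_-+4p_g\leq\frac7{15}(\mu+\mu')\qquad\mbox{and}\qquad120\,p_g\leq\mu+\mu'.
\]
\end{prop}

\begin{proof}
For $k\geq1$ put $g=f(x_1,\dots,x_4,x_5^k)$. The ideal
$(g,\partial_1g,\dots,\partial_4g)$ has colength $ke$. So $g$ has an isolated
critical point, and by \eqref{eq:e} its Milnor number is $ke-\mu'$. The
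restriction of $g$ to $x_5=0$ is that of $f$. Theorem~\ref{th:hodge} and
Lemma~\ref{lem:index} do not require the hyperplane to be generic, so they give
\begin{equation}\label{eq:g}
(\mu_0+\mu_-+4p_g)(g)\leq\frac7{15}\,ke+25\mu',\qquad
p_g(g)\leq\frac{ke}{120}+5\mu'.
\end{equation}

For small $\tau\neq0$ the deformation $f(x_1,\dots,x_4,x_5^k-\tau)$ of $g$ has
$k$ critical points on its zero level which are right equivalent to $f$. Hence
the Milnor lattice of $g$ contains the orthogonal sum of $k$ copies of the
Milnor lattice of $f$, see \cite[Chapter 7]{Lo}. Since $\mu_0+\mu_-$ is the
largest dimension of a negative semidefinite subspace,
\[
(\mu_0+\mu_-)(g)\geq k\,(\mu_0+\mu_-)(f).
\]
Also $p_g(g)\geq k\,p_g(f)$, by the semicontinuity of the geometric genus
\cite{El}. Insert these two inequalities in \eqref{eq:g}, divide by $k$, and
let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
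(a) By Proposition~\ref{prop:index},
\[
\sigma=\mu+\mu_0-2(\mu_0+\mu_-)\ \geq\ \mu+\mu_0+8p_g-\frac{14}{15}(\mu+\mu').
\]

(b) Put $t=\mu^{1/5}$. By (a) and \eqref{eq:mink},
\[
\sigma\geq\frac{t^5-14t^4}{15}+8p_g .
\]
The fraction is positive for $t>14$. Its minimum on $t\geq0$ is attained at
$t=56/5$ and is greater than $-2938$. As $\sigma$ is an integer,
$\sigma\geq8p_g-2937$, and this is positive for $p_g\geq368$. A germ of
multiplicity $m$ deforms to an ordinary $m$-fold point, so $p_g\geq\binom m5$ by
semicontinuity. For $m\geq11$ this is at least $462$.

(c) By Proposition~\ref{prop:index} we have
$(\mu-14\mu')/15=(\mu+\mu')/15-\mu'\geq8p_g-\mu'$. Now apply (a). \qed

\subsection{Proof of Theorem~\ref{th:knots}}
(a) By Theorem~\ref{th:main}(b), the condition $\sigma\leq s$ bounds $\mu$. So
$f$ is right equivalent to a polynomial of bounded degree, and such polynomials
have finitely many local topological types \cite{Va}. The signature is a
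concordance invariant, and by \eqref{eq:HM} it is a regular homotopy invariant.

(b) The link of $x_1^2+x_2^2+x_3^2+x_4^3+x_5^{6k-1}$ is a homotopy sphere with
$\sigma=8k$, and it is diffeomorphic to $S^7$ when $28$ divides $k$ \cite{Br}.
With \eqref{eq:HM} this gives the first inclusion. The second follows from
$\sigma\geq-2937>-14\cdot224$. \qed

\section{Examples}

\subsection{}
The first example shows that the inequalities are asymptotically sharp. The
second shows what is lost for small germs.

\begin{ex}\label{ex:fermat}
Let $f=x_1^d+\dots+x_5^d$. Then $\mu=(d-1)^5$ and $\mu'=(d-1)^4$, and the
exponents are $(a_1+\dots+a_5)/d$ with $0<a_i<d$. As $d\to\infty$, the
proportions of exponents in the five unit intervals of $(0,5)$ tend to
\[
\tfrac1{120},\quad\tfrac{26}{120},\quad\tfrac{66}{120},\quad\tfrac{26}{120},\quad\tfrac1{120}.
\]
Hence $(2s_0+s_1)/\mu\to7/30$, $p_g/\mu\to1/120$ and $\sigma/\mu\to2/15$. In
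Theorem~\ref{th:main}(a) and (c) both sides are asymptotic to $2\mu/15$.
\end{ex}

\begin{ex}
For $d=3$ the exponents $5/3$, $2$, $7/3$, $8/3$, $3$, $10/3$ have
multiplicities $1,5,10,10,5,1$. So $(\mu_+,\mu_0,\mu_-)=(20,10,2)$ and
$\sigma=18$. The right hand side of Theorem~\ref{th:main}(a) is $-14/5$.
\end{ex}

\section{Final remark. The remaining cases}\label{s:final}

\subsection{}
Adding the squares of two new variables changes the sign of the intersection
form. So for germs whose Hessian has rank at least two, $\sigma>0$ follows from
the theorem of Koll\'ar and N\'emethi \cite{KN}. Together with
Theorem~\ref{th:main}, this shows that a singular germ with $\sigma\leq0$ would
have a Hessian of rank at most one, multiplicity at most $10$, and
\[
p_g\leq367,\qquad\mu\leq14\mu',\qquad\mu\leq14^5 .
\]
We know of no such germ, but our argument does not exclude one. If there is
none, then ${\rm Emb}_{hol}(S^7,S^9)=240\,\Z_{\geq0}$ and the vanishing of the
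Smale invariant characterizes nonsingular germs, as it does for the immersions
of \cite{NP}.

\begin{thebibliography}{99}

\bibitem{BV} F. Beukers and M. Vlasenko. Dwork crystals I.
\emph{Int. Math. Res. Not.}, 2021.

\bibitem{Br} E. Brieskorn. Beispiele zur Differentialtopologie von
Singularit\"aten. \emph{Invent. Math.}, 2:1--14, 1966.

\bibitem{Ca} J. W. S. Cassels. An embedding theorem for fields.
\emph{Bull. Austral. Math. Soc.}, 14:193--198, 1976.

\bibitem{DI} P. Deligne and L. Illusie. Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham. \emph{Invent. Math.}, 89:247--270, 1987.

\bibitem{Du} Du. The higher-dimensional Durfee conjecture. Preprint, 2026
(as cited in arXiv:2612.21717).

\bibitem{Durfee} A. H. Durfee. The signature of smoothings of complex surface
singularities. \emph{Math. Ann.}, 232:85--98, 1978.

\bibitem{El} R. Elkik. Singularit\'es rationnelles et d\'eformations.
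\emph{Invent. Math.}, 47:139--147, 1978.

\bibitem{EF} D. Eriksson and G. Freixas i Montplet. Spectrum of singularities,
analytic torsion and Calabi--Yau degenerations. arXiv:2609.12849, 2026.

\bibitem{Ha} R. Hartshorne. \emph{Residues and duality}. Lecture Notes in
Math. 20. Springer, 1966.

\bibitem{HM} J. F. Hughes and P. M. Melvin. The Smale invariant of a knot.
\emph{Comment. Math. Helv.}, 60:615--627, 1985.

\bibitem{JKSY} S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon. Hodge ideals and
spectrum of isolated hypersurface singularities. arXiv:1904.02453.

\bibitem{KN} J. Koll\'ar and A. N\'emethi. Durfee's conjecture on the signature
of smoothings of surface singularities (with an appendix by T. de Fernex).
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 50:787--798, 2017.

\bibitem{Liu} Liu. Proof of the Durfee conjecture for two-dimensional
hypersurface singularities. Preprint, 2026 (as cited in arXiv:2612.21717).

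\bibitem{Lo} E. Looijenga. \emph{Isolated singular points on complete
intersections}. London Math. Soc. Lecture Note Series 77. Cambridge Univ.
Press, 1984.

\bibitem{MP} M. Musta\c t\u a and M. Popa. Hodge ideals.
\emph{Mem. Amer. Math. Soc.}, 262, 2019. arXiv:1605.08088.

\bibitem{MW} M. Musta\c t\u a and J. Witaszek. Higher singularities for
hypersurfaces. arXiv:2605.19783, 2026.

\bibitem{NP} A. N\'emethi and G. Pint\'er. Immersions associated with
holomorphic germs. arXiv:1404.2853, 2014.

\bibitem{KSaito} K. Saito. The zeroes of characteristic function $\chi_f$ for
the exponents of a hypersurface isolated singular point.
\emph{Adv. Stud. Pure Math.}, 1:195--217, 1983.

\bibitem{Sa1} M. Saito. On the exponents and the geometric genus of an isolated
hypersurface singularity. \emph{Proc. Sympos. Pure Math.}, 40(2):465--472, 1983.

\bibitem{Sa2} M. Saito. Hodge ideals and microlocal $V$-filtration.
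arXiv:1612.08667, 2016.

\bibitem{St} J. H. M. Steenbrink. Mixed Hodge structure on the vanishing
cohomology. In \emph{Real and complex singularities (Oslo, 1976)}, pages
525--563. Sijthoff and Noordhoff, 1977.

\bibitem{Te1} B. Teissier. Cycles \'evanescents, sections planes et conditions
de Whitney. \emph{Ast\'erisque}, 7--8:285--362, 1973.

\bibitem{Te2} B. Teissier. Sur une in\'egalit\'e \`a la Minkowski pour les
multiplicit\'es. \emph{Ann. of Math.}, 106:38--44, 1977.

\bibitem{Va} A. N. Varchenko. Theorems on the topological equisingularity of
families of algebraic varieties and families of polynomial mappings.
\emph{Math. USSR Izv.}, 6:949--1008, 1972.

\bibitem{WY} K.-i. Watanabe and K.-i. Yoshida. Hilbert--Kunz multiplicity of
three-dimensional local rings. \emph{Nagoya Math. J.}, 177:47--75, 2005.

\end{thebibliography}
\end{document}
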